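# A Schwartz algebra for the whole real quantum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ and every $q\ne\pm1$ of modulus one, we construct a Fréchet ∗-algebra of functions on the whole real quantum space $\mathbb R^n_q$. It is a module ∗-algebra over $U_q(gl_n(\mathbb R))$, and it is stable under the coordinates, the $q$-derivatives and the quantum Fourier transforms. All powers of the hermitian generators are essentially self-adjoint on it. We also classify the positive covariant functionals on the quantum quarter plane, which proves a strong form of a uniqueness conjecture of Schmüdgen.

## 1. Previous results and what is new

Let $q=e^{2\pi i\gamma}$. Schmüdgen [S] constructed a Fréchet ∗-algebra $\mathfrak A$ of functions on the quantum *quarter* plane, vanishing rapidly at the boundary. He proved the following.

1. $\mathcal O(\mathbb R_q^2)\oplus\mathfrak A$ is a $U_q(gl_2(\mathbb R))$-module ∗-algebra [S, Theorem 21]. However, the hermitian generators $E',F'$ are not essentially self-adjoint, even on four copies of $\mathfrak A$.
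2. For $0<|\gamma|<1/3$, the four quadrants can be glued so that the generators become essentially self-adjoint [S, §6.3]. However, the glued algebra is invariant neither under $E',F'$ nor under the coordinates, so Theorem 21 is lost. Quantum Fourier transforms are obtained as Hilbert space unitaries [S, §6.4], using [S′].
3. The covariant functionals $h_k$ on $\mathfrak A$ are characterized by their homogeneity, among faithful positive functionals bounded by a norm $\|\cdot\|_{c,d}$ with $8|c_jd_j|<1$ [S, Theorem 25]. Remark 4 of [S] conjectures that continuity can replace this bound.

To my knowledge these are still the best results on these questions. The later work [FG, FK, I] uses positive coordinates. Osuna Castro and Wagner [OW] construct operator algebras with invariant integrals for different spaces, the real quantum hyperboloid and $q$-Weyl algebras. Rieffel [Ri] treats quantum space at the C∗-level. The extension [LW] of his method requires polynomially bounded actions, which excludes dilations acting on coordinates.

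Theorem 1 below extends Theorem 21 to the whole space, **with invariance and essential self-adjointness holding simultaneously, in every dimension and with no smallness condition on $\gamma$**. Our algebra replaces the glued algebra of [S]; it is not an enlargement of it. Theorem 2 proves the conjecture, without assuming continuity or faithfulness, and classifies the positive covariant functionals without assuming homogeneity.

We use several known ideas: Rieffel's deformation by dilations, Hayashi's oscillator realization [H], and Schwartz spaces as maximal common domains [FG]. Our Fourier transform is of the type introduced in [S, S′]. We write it as a local functional equation in the style of Tate, with the double sine function in place of the gamma function.

## 2. Statements

Fix $\theta=2\pi\gamma\in\mathbb R\setminus\pi\mathbb Z$ and put
$$q^s=e^{i\theta s},\quad \lambda=q-q^{-1},\quad [s]=\frac{\sin\theta s}{\sin\theta},\quad \omega=\frac{\pi}{|\theta|},\quad \mathbf 1=(1,\dots,1).$$
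Fix also $0<\delta<\min(1,\omega)$. The dot product is bilinear, and $0\in\mathbb N$.

**The quantum group.** As in [S], $U=U_q(gl_n(\mathbb R))$ has generators $E_j,F_j$ ($j<n$) and commuting $K_j^{\pm1}$ ($j\le n$). Put $H_j=K_jK_{j+1}^{-1}$. Conjugation by $K_k$ multiplies $E_j$ by $q^{(\delta_{kj}-\delta_{k,j+1})/2}$ and $F_j$ by the inverse factor. The other relations are $[E_j,F_k]=\delta_{jk}\lambda^{-1}(H_j^2-H_j^{-2})$ and the $q$-Serre relations. The $K_j$ are hermitian and group-like, and
$$\Delta Z=Z\otimes H_j+H_j^{-1}\otimes Z\quad(Z=E_j,F_j),\qquad E_j^*=-qE_j,\quad F_j^*=-q^{-1}F_j .$$
Put $E_j'=q^{1/2}\lambda E_j$, $F_j'=q^{-1/2}\lambda F_j$ and $\kappa_j=q^{-1/4}K_j$.

A *module ∗-algebra* satisfies $Z(fg)=(Z_{(1)}f)(Z_{(2)}g)$ and $(Zf)^*=S(Z)^*f^*$. A functional $\ell$ is *covariant* if $\ell\circ K_j=q^{1/2}\ell$ and $\ell\circ E_j=\ell\circ F_j=0$.

**Functions.** Write $x_j=\epsilon_je^{u_j}$ with $\epsilon\in\{\pm1\}^n$. A function $f$ on $(\mathbb R\setminus0)^n$ is then a family of functions $f_\epsilon(u)$. When these are entire, define
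$$(T_zf)_\epsilon(u)=f_\epsilon(u+z),\qquad M_jf=x_jf,\qquad \partial_j=\lambda^{-1}M_j^{-1}(T_{i\theta e_j}-T_{-i\theta e_j}),$$
and let
$$E_j=M_{j+1}\partial_j,\qquad F_j=M_j\partial_{j+1},\qquad K_j=T_{-i\theta e_j/2}.\tag{1}$$

For open convex $\Omega\subset\mathbb R^n$, let $\mathcal R(\Omega)$ consist of those $f$ for which
$$p_{c,r}(f)=\max_\epsilon\sup_{|\operatorname{Im}u|\le r}|e^{c\cdot u}f_\epsilon(u)|<\infty\qquad(c\in\Omega,\ r>0).$$
Since $\log p_{c,r}(f)$ is convex in $c$, countably many seminorms suffice, and $\mathcal R(\Omega)$ is a Fréchet space. Put $\mathcal R=\mathcal R((0,\infty)^n)$ and $\mathcal S_0=\mathcal R(\mathbb R^n)$.

Call $f$ *glued* if, for each $j$, its limits as $x_j\to0^+$ and $x_j\to0^-$ exist and agree whenever the other coordinates are nonzero. Our algebra is
$$\boxed{\ \mathcal S=\{f:\ \partial^bf\text{ belongs to }\mathcal R\text{ and is glued, for all }b\in\mathbb N^n\},\ }$$
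with the seminorms $p_{c,r}(\partial^bf)$.

**The product.** Call a complex measure $\mu$ on $\mathbb C^n$ *admissible* if $\operatorname{Re}a$ is bounded on its support and $\int e^{r|a|}d|\mu|(a)<\infty$ for all $r$. Let $\mathcal E$ consist of the $f$ with $f_\epsilon(u)=\int e^{a\cdot u}d\mu_\epsilon(a)$ for admissible $\mu_\epsilon$. It contains the polynomials $\mathcal O$ and, as we shall see, $\mathcal R$.

Put $\Theta_{jk}=\frac\theta2\operatorname{sgn}(k-j)$. For $f,g\in\mathcal E$ with measures $\mu_\epsilon,\nu_\epsilon$, set
$$(f\star g)_\epsilon(u)=\iint e^{ia\cdot\Theta b}e^{(a+b)\cdot u}\,d\mu_\epsilon(a)\,d\nu_\epsilon(b),\qquad f^*_\epsilon(u)=\overline{f_\epsilon(\bar u)}.\tag{2}$$
Then $x_j\star x_k=q\,x_k\star x_j$ for $j<k$, and $(\mathcal O,\star)=\mathcal O(\mathbb R^n_q)$.

**Comparison with [S].** Let $n=2$ and $\alpha\beta=\gamma$. Put $u=(2\pi\alpha\xi_1,2\pi\beta\xi_2)$, where $\xi$ is the variable of the Weyl symbols in [S]. Then $\mathfrak A$, with its topology, is the summand of $\mathcal S_0$ supported on the positive quadrant. Formula (2) becomes the Weyl product, and (1) becomes the action of [S, §4.1].

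**Theorem 1.** *Let $n\ge2$ and $\theta\in\mathbb R\setminus\pi\mathbb Z$.*

**(a)** *$(\mathcal S,\star)$ is a Fréchet ∗-algebra of continuous functions on $\mathbb R^n$, and it contains a function that vanishes nowhere. It is invariant under all $M_j,\partial_j,T_z$. The sum $\mathcal O\oplus\mathcal S$ is a $U$-module ∗-algebra, in which $\mathcal S_0$ and $\mathcal S$ are invariant ideals.*

**(b)** *The Lebesgue integral $h(f)=\int_{\mathbb R^n}f\,dx$ is covariant on $\mathcal S$, and $\langle f,g\rangle=h(g^*\star f)$ is a scalar product. Up to a scalar, $h$ is the only continuous covariant functional satisfying $h\circ T_t=e^{-\mathbf 1\cdot t}h$ for $t\in\mathbb R^n$.*

**(c)** *Put $P_j=2i\sin|\theta|\,\partial_j$. There are commuting unitaries $\Phi_j$ of $L^2(\mathbb R^n)$ with $\Phi_j\mathcal S=\mathcal S$ such that, on $\mathcal S$,*
$$\Phi_jP_j=M_j\Phi_j,\qquad \Phi_jM_j=-P_j\Phi_j,\qquad \Phi_j\kappa_j=\kappa_j^{-1}\Phi_j.$$
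*Moreover, $\Phi_j$ commutes with $M_k,P_k,\kappa_k$ for $k\neq j$, and $\Phi_j^2$ is the reflection in $x_j$.*

**(d)** *Let $Y$ be one of $E_j'$, $F_j'$, $\kappa_j^{\pm1}$ and $f\mapsto x_j\star f$. Every real polynomial in $Y$ is essentially self-adjoint on $(\mathcal S,\langle\cdot,\cdot\rangle)$.*

**(e)** *The operators $M_j,\partial_j,K_j^{\pm1}$ generate a ∗-algebra $\mathcal W$ on $(\mathcal S,\langle\cdot,\cdot\rangle)$, and*
$$\mathcal S=\bigcap_{A\in\mathcal W}\operatorname{Dom}(A^*).$$
*Thus this ∗-representation is self-adjoint, and it has no proper extension in the same Hilbert space.*

For $k\in\mathbb Z^2$ put $\alpha_k=\alpha+2k_1/\beta$, $\beta_k=\beta+2k_2/\alpha$ and $z_k=\mathbf 1+2k/\gamma$. Up to a common positive factor, Schmüdgen's functionals on $\mathfrak A$ are $h_k(f)=\int e^{z_k\cdot u}f(u)\,du$. Let $\mathfrak A(\mathbb R)$ be the one-variable analogue of $\mathfrak A$.

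**Theorem 2.** **(a)** *Every positive linear functional on $\mathfrak A$ is continuous.*

**(b)** *The continuous functionals with $\ell\circ K_1=\ell\circ K_2=q^{1/2}\ell$ are exactly the finite sums $\sum c_kh_k$. All of them are covariant.*

**(c)** *Such a sum is positive if and only if*
$$\sum_kc_k\int_{\mathbb R}e^{2\pi\alpha_k\xi}\,|\psi(\xi-i\beta_k/2)|^2\,d\xi\ge0\qquad\text{for all }\psi\in\mathfrak A(\mathbb R).$$

**(d)** *If $\ell$ is positive or continuous, and $\ell\circ T_t=e^{-z_k\cdot t}\ell$ for all $t\in\mathbb R^2$, then $\ell$ is a multiple of $h_k$.*

Part (d) contains Theorem 25 and the conjecture in Remark 4 of [S]. By (c), $h_{(0,0)}-2h_{(1,0)}+h_{(2,0)}$ is positive, so the $h_k$ do not generate the cone of positive covariant functionals.

## 3. Preliminaries

**Lemma 3.** *Formulas (1) and (2) make $\mathcal E$ a $U$-module ∗-algebra. With $C_j=T_{i\Theta e_j}=\prod_{k<j}K_k^{-1}\prod_{k>j}K_k$, we have*
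$$M_j(f\star g)=M_jf\star C_jg=C_j^{-1}f\star M_jg,\tag{3}$$
*and, for either choice of sign,*
$$\partial_j(f\star g)=\partial_jf\star C_j^{-1}K_j^{\pm2}g+C_jK_j^{\mp2}f\star\partial_jg.\tag{4}$$

*Proof.* We suppress $\epsilon$. On the supports of the measures, $|e^{ia\cdot\Theta b}|\le e^{C(|a|+|b|)}$. So (2) converges and is represented by an admissible measure. Also
$$(f\star g)(u)=\int e^{a\cdot u}g(u-i\Theta a)\,d\mu(a)=\int e^{b\cdot u}f(u+i\Theta b)\,d\nu(b),\tag{5}$$
so the product does not depend on the choice of measures. Clearly $M_j^{\pm1}$, $T_z$ and $*$ preserve $\mathcal E$.

The following hold for exponentials, hence on $\mathcal E$ by Fubini's theorem: associativity, $(f\star g)^*=g^*\star f^*$, multiplicativity of $T_z$, and (3). Likewise (3) holds with $M_j^{-1},C_j^{-1}$ in place of $M_j,C_j$. For $\tau=K_j^{-2}$ we have
$$(\tau-\tau^{-1})(f\star g)=(\tau-\tau^{-1})f\star\tau^{\mp1}g+\tau^{\pm1}f\star(\tau-\tau^{-1})g.$$
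Applying $\lambda^{-1}M_j^{-1}$ gives (4).

The relations of $U$ can also be checked on exponentials, using
$$K_je^{a\cdot u}=q^{-a_j/2}e^{a\cdot u},\qquad \partial_je^{a\cdot u}=\epsilon_j[a_j]e^{(a-e_j)\cdot u}.$$
The commutator relation reduces to $[s+1][t]-[s][t+1]=[t-s]$. The Serre relations reduce to $[s+1]-[2][s]+[s-1]=0$.

Note that $C_{j+1}C_j^{-1}=K_j^{-1}K_{j+1}^{-1}$. Combine (3) with (4), taking the upper signs for $E_j$ and the lower signs for $F_j$. This gives
$$Z(f\star g)=Zf\star H_jg+H_j^{-1}f\star Zg\qquad(Z=E_j,F_j).$$
Finally, $*$ commutes with $M_j$ and $\partial_j$, and $(K_jf)^*=K_j^{-1}f^*$. This is the required compatibility, since $S(E_j)^*=E_j$, $S(F_j)^*=F_j$ and $S(K_j)^*=K_j^{-1}$. ∎

**Mellin transforms.** Put
$$\hat f_\epsilon(s)=\int_{\mathbb R^n}e^{s\cdot u}f_\epsilon(u)\,du,\qquad \tilde f_\sigma=\sum_\epsilon\epsilon^\sigma\hat f_\epsilon\quad(\sigma\in(\mathbb Z/2)^n).$$
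Call a function *rapid on $\Omega$* if it is holomorphic on $\Omega+i\mathbb R^n$ and is $O(e^{-r|\operatorname{Im}s|})$ for every $r$, locally uniformly in $\operatorname{Re}s$.

By the usual Paley–Wiener contour shifts, $f\mapsto(\hat f_\epsilon)$ is a topological isomorphism from $\mathcal R(\Omega)$ onto the families of rapid functions. Its inverse is
$$f_\epsilon(u)=(2\pi i)^{-n}\int_{\operatorname{Re}s=c}e^{-s\cdot u}\hat f_\epsilon(s)\,ds\qquad(c\in\Omega).\tag{6}$$
So $f\in\mathcal R(\Omega)$ has admissible measures on $\operatorname{Re}a=-c$ for each $c\in\Omega$. Inserting these in (2) shows that
$$\star:\mathcal R(\Omega)\times\mathcal R(\Omega')\to\mathcal R(\Omega+\Omega')\quad\text{is continuous.}\tag{7}$$

The operator $T_z$ multiplies transforms by $e^{-s\cdot z}$. Consequently, if $f,\partial_jf\in\mathcal R$,
$$\widetilde{(M_jf)}_\sigma(s)=\tilde f_{\sigma+e_j}(s+e_j),\qquad \widetilde{(\partial_jf)}_{\sigma+e_j}(s+e_j)=-[s_j]\tilde f_\sigma(s).\tag{8}$$
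By Plancherel's theorem, $f\mapsto(\tilde f_\sigma(\frac12\mathbf 1+it))_\sigma$ extends to a constant multiple of a unitary map on $L^2(\mathbb R^n,dx)$. Under it, $\kappa_j$ becomes multiplication by $e^{-\theta t_j/2}$.

We shall also use the following **division principle**. Let $m(s_j)$ be meromorphic with only real poles, and of at most exponential growth in vertical strips for $|\operatorname{Im}s_j|\ge1$. If $F$ is rapid and $mF$ is holomorphic, then $mF$ is rapid. Near a pole, this follows from the maximum principle in $s_j$.

## 4. The algebra: proof of Theorem 1(a)

**Lemma 4.** *Suppose $f,\partial_jf\in\mathcal R$. Then the limits $r_j^\pm f=\lim_{x_j\to0^\pm}f$ exist. They agree if and only if*
$$\widetilde{(\partial_jf)}_\sigma\big|_{s_j=1}=0\quad\text{whenever }\sigma_j=0.\tag{9}$$
*If also $g,\partial_jg\in\mathcal R$, then $r_j^\pm(f\star g)=r_j^\pm f\star r_j^\pm g$, where the limits are regarded as functions independent of $x_j$.*

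*Proof.* By (8),
$$\hat f_\epsilon(s)=-\epsilon_j\,\widehat{(\partial_jf)}_\epsilon(s+e_j)/[s_j].$$
This continues $\hat f_\epsilon$ meromorphically to $\operatorname{Re}s_j>-1$. Move the $j$-th contour in (6) to $\operatorname{Re}s_j=-\delta$. The only possible pole crossed is a simple one at $s_j=0$.

Thus $f_\epsilon$ has an admissible measure $\mu'+\mu''$, with $\mu'$ supported on $a_j=0$ and $\mu''$ on $\operatorname{Re}a_j=\delta$. As $u_j\to-\infty$, only $\mu'$ contributes. Likewise only $\mu'\otimes\nu'$ contributes to the limit of (2), which proves multiplicativity.

The Mellin transform of the limit in the other variables is the residue
$$-\epsilon_j\,\frac{\sin\theta}{\theta}\,\widehat{(\partial_jf)}_\epsilon\big|_{s_j=1}.$$
These residues agree for $\epsilon_j=\pm1$ exactly when (9) holds. ∎

The conditions (9) are closed, so $\mathcal S$ is a Fréchet space. It is visibly invariant under $\partial_j$ and $*$. It is invariant under $T_z$, by (9) and $\partial_jT_z=e^{z_j}T_z\partial_j$.

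Next let $f\in\mathcal S$ and consider $M_jf$. If $b_j=0$, then $\partial^bM_jf=M_j\partial^bf$ belongs to $\mathcal R$ and is glued. If $b_j\geq1$, the same conclusion follows from $\lambda\partial_jM_j=qK_j^{-2}-q^{-1}K_j^2$. So $M_jf\in\mathcal S$. All these operators are continuous on $\mathcal S$.

Let $f,g\in\mathcal S$. By (4), $\partial^b(f\star g)$ is a finite sum of products of two elements of $\mathcal S$, depending continuously on $f$ and $g$ respectively. Each product lies in $\mathcal R$ by (7) and is glued by Lemma 4. So $\mathcal S$ is a Fréchet ∗-algebra.

By (3), $x_j\star f=M_jC_j^{-1}f$ and $f\star x_j=M_jC_jf$. Hence $\mathcal O+\mathcal S$ is a $U$-invariant ∗-subalgebra of $\mathcal E$, with $\mathcal S$ as an ideal. The sum is direct, since $\mathcal R$ contains no nonzero polynomial. The space $\mathcal S_0$ is invariant under $M_j^{\pm1}$ and $T_z$, and its elements have zero boundary values. So $\mathcal S_0\subset\mathcal S$, and it is an ideal by (7).

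To prove continuity of $f\in\mathcal S$, note that $\hat f_\epsilon\prod_j[s_j]$ is rapid on $(-1,\infty)^n$. Move all $n$ contours as in Lemma 4. On the support of the resulting measure, each $a_j$ is zero or has real part $\delta$. By dominated convergence, $f$ extends continuously to each closed orthant. The extensions agree on common facets, and hence on all intersections.

Finally, let
$$\phi(x)=\pi^{-1/2}\int_{\log|x|}^\infty e^{-t^2}dt.$$
Then $\phi(0)=1$ and $\hat\phi_\pm(s)=e^{s^2/4}/s$. Since $[s]/s$ is entire, $\partial\phi$ belongs to the one-variable space $\mathcal S_0$. So the strictly positive function $\phi(x_1)\cdots\phi(x_n)$ belongs to $\mathcal S$. ∎

## 5. The integral: proof of Theorem 1(b)

**Covariance.** We have $h(f)=\tilde f_0(\mathbf 1)$. Thus $h\circ T_z=e^{-\mathbf 1\cdot z}h$, and in particular $h\circ K_j=q^{1/2}h$. By (9), $h\circ\partial_j=0$. Since $E_j=\partial_jM_{j+1}$ and $F_j=\partial_{j+1}M_j$, the functional $h$ is covariant.

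**Positivity.** Represent $g^*$ by measures $\mu_\epsilon$ on $\operatorname{Re}a=-\frac12\mathbf 1$. By (5) and $a\cdot\Theta a=0$,
$$h(g^*\star f)=\sum_\epsilon\int e^{-ia\cdot\Theta\mathbf 1}\hat f_\epsilon(\mathbf 1+a)\,d\mu_\epsilon(a)=\int_{\mathbb R^n}f\;\overline{T_{i\Theta\mathbf 1}g}\;dx.$$
Put $y=\frac12\Theta\mathbf 1$ and $V=T_{iy}$. Since $\mathbf 1\cdot y=0$, the operator $V$ has the real Plancherel multiplier $e^{t\cdot y}$. Therefore
$$\langle f,g\rangle=(Vf,Vg)_{L^2}.\tag{10}$$
As $V$ is a bijection of $\mathcal S$, this is a scalar product.

**Uniqueness.** Put $D_b(s)=\prod_j\prod_{m=0}^{b_j-1}[s_j+m]$. By (8) and (9), a function $f\in\mathcal R$ belongs to $\mathcal S$ if and only if, for all $b$ and $\sigma$:

- $D_b\tilde f_\sigma$ extends to a rapid function on $\prod_k(-b_k,\infty)$;
- this extension vanishes on $s_k=1-b_k$ whenever $b_k\ge1$ and $\sigma_k\equiv b_k\pmod 2$.

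For $f\in\mathcal S$, define $\Pi_jf$ and $g$ by
$$\widetilde{\Pi_jf}=e^{(s_j-1)^2}\,\tilde f\big|_{s_j=1},\qquad \tilde g=\frac{\tilde f-\widetilde{\Pi_jf}}{1-s_j}.$$
The function $\Pi_jf$ satisfies the criterion. Indeed, the conditions in the variables $s_k$, $k\ne j$, are inherited from $f$, and the factor $[s_j+b_j-1]$ supplies the required zero in $s_j$. Then $g$ also satisfies it, by the division principle and because none of the hyperplanes in the criterion is $s_j=1$. Thus $g\in\mathcal S$ and
$$f-\Pi_jf=g+\partial g/\partial u_j.$$

Let $\ell$ be continuous and covariant, with the stated homogeneity. By Cauchy's estimates, $z\mapsto T_zg$ is an entire $\mathcal S$-valued function. Differentiating the homogeneity relation gives $\ell(g+\partial g/\partial u_j)=0$. Hence
$$\ell(f)=\ell(\Pi_1\cdots\Pi_nf)=\sum_\epsilon c_\epsilon\hat f_\epsilon(\mathbf 1)$$
for some constants $c_\epsilon$.

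Now let $f$ be $\phi(x_j)$ times a Gaussian in the other variables $u_k$, supported on one orthant of those variables. Apply $E_j$ if $j<n$, and $F_{n-1}$ if $j=n$. The result is supported on two adjacent orthants, and its integrals over them are nonzero and opposite. Since $\ell$ annihilates it, the two corresponding constants agree. So all $c_\epsilon$ agree. ∎

## 6. Fourier invariance: proof of Theorem 1(c)

Let $G$ be the reciprocal double sine function with periods $1,\omega$. In the notation of Ruijsenaars [Ru, §III.A], it is $G(1,\omega;i(s-\frac{1+\omega}2))$. We use these standard properties.

- $G$ is meromorphic and real on the real axis. Its poles are the points of $-\mathbb N-\omega\mathbb N$, and the pole at $0$ is simple.
- $G(s+1)=2\sin(\pi s/\omega)G(s)$, $\;G(s+\omega)=2\sin(\pi s)G(s)$ and $G(s)G(1+\omega-s)=1$.
- In each vertical strip, $G$ has at most exponential growth for $|\operatorname{Im}s|\ge1$.

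Put
$$w_0(s)=2G(s)\cos\frac{\pi s}2,\qquad w_1(s)=2iG(s)\sin\frac{\pi s}2,\qquad d(s)=2i\sin\frac{\pi s}\omega.$$
The functional equations give $G(s)G(1-s)=1/(2\sin\pi s)$, and then
$$w_{\sigma+1}(s+1)=d(s)w_\sigma(s),\qquad w_\sigma(s)w_\sigma(1-s)=(-1)^\sigma.\tag{11}$$
Since $\overline{w_\sigma(s)}=(-1)^\sigma w_\sigma(\bar s)$, we have $|w_\sigma|=1$ on $\operatorname{Re}s=\frac12$.

Fix $j$. We display only the variables $s=s_j$ and $\sigma=\sigma_j$, and drop the index $j$. Define a unitary operator by
$$\widetilde{(\Phi f)}_\sigma(s)=A^f_\sigma(s):=w_\sigma(s)\tilde f_\sigma(1-s)\qquad(\operatorname{Re}s=\tfrac12).$$
The assertions about $\Phi^2$, the $\kappa_k$ and commutativity of the $\Phi_j$ are immediate.

Let $f\in\mathcal S$, and let the suppressed variables have arbitrary positive real parts. Then $A^f_\sigma$ is rapid on $0<\operatorname{Re}s<1$.

The key point is that $A^{Pf}_\sigma$ is rapid on the larger strip $-\delta<\operatorname{Re}s<1$. The only possible pole there is the simple pole of $w_0$ at $0$, and **the gluing condition (9) cancels it**.

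By (8), $\widetilde{(Pf)}_{\sigma+1}(s+1)=-d(s)\tilde f_\sigma(s)$. Together with (11), this gives
$$A^{Pf}_\sigma(s)=A^f_{\sigma+1}(s+1)\qquad(-\delta<\operatorname{Re}s<0).\tag{12}$$
Apply this to $f,Pf,P^2f,\dots$. The functions $A^{P^mf}_{\sigma+m}(s-m)$, defined for $m\ge1$ on the strips $m-\delta<\operatorname{Re}s<m+1$, patch together with $A_\sigma^f$. The result is rapid on $\operatorname{Re}s>0$. Hence $\Phi f\in\mathcal R$, and (12) says that $\Phi Pf=M\Phi f$.

The operators $MP$ and $PM$ preserve $\mathcal R$, and their Mellin multipliers are $-d(s)$ and $-d(s-1)$. Therefore
$$M\Phi Mf=\Phi PMf=-MP\Phi f,$$
so $P\Phi f=-\Phi Mf$. For $k\ne j$, the formula for $A^f$ shows that $\Phi$ commutes on $\mathcal S$ with $M_k$ and $M_kP_k$, and hence with $P_k$. Thus $\Phi\mathcal S$ is a subspace of $\mathcal R$ invariant under all $\partial_k$.

It remains to check (9) for $\Phi f$. In the directions $k\neq j$ it is inherited from $f$. In direction $j$,
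$$\widetilde{(P\Phi f)}_0(1)=-\widetilde{(\Phi Mf)}_0(1)=-w_0(1)\tilde f_1(1)=0,$$
because $w_0(1)=0$. Hence $\Phi\mathcal S\subset\mathcal S$. Equality follows from $\Phi^4=1$. ∎

## 7. Self-adjointness: proof of Theorem 1(d), (e)

**Lemma 5.** *For each $j$ choose $Y_j\in\{M_j,P_j,\kappa_j,\kappa_j^{-1}\}$. Every real polynomial in $Y_1,\dots,Y_n$ is essentially self-adjoint on $\mathcal S\subset L^2(\mathbb R^n)$.*

*Proof.* Conjugating by suitable $\Phi_j$, which preserve $\mathcal S$, we may assume that no $Y_j$ is $P_j$. Apply the unitary map $f\mapsto(e^{\mathbf 1\cdot u/2}f_\epsilon)_\epsilon$. Then apply the ordinary Fourier transform in those $u_j$ for which $Y_j=\kappa_j^{\pm1}$.

On each summand $L^2(\mathbb R^n,dv)$, the operator becomes multiplication by a real function $m(v)$ of at most exponential growth. Since $\mathcal S\supset\mathcal S_0$, its domain contains all $e^{-|v|^2+it\cdot v}$. If $\psi$ is orthogonal to the range of $m\pm i$, then the integrable function $(m\pm i)e^{-|v|^2}\bar\psi$ has zero Fourier transform. So $\psi=0$. ∎

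**Proof of (d).** We transfer to $L^2$ by (10). We have $y_j=\frac\theta4(n+1-2j)$, and
$$VM_jV^{-1}=e^{iy_j}M_j,\qquad V\partial_jV^{-1}=e^{-iy_j}\partial_j,\qquad V\kappa_jV^{-1}=\kappa_j.$$
It follows that
$$VE_j'V^{-1}=\operatorname{sgn}(\theta)M_{j+1}P_j,\qquad VF_j'V^{-1}=\operatorname{sgn}(\theta)M_jP_{j+1},$$
$$V(x_j\star\,\cdot\,)V^{-1}=M_j\prod_{k<j}\kappa_k\prod_{k>j}\kappa_k^{-1}.$$
Now apply Lemma 5. ∎

**Proof of (e).** Since $V$ normalizes $\mathcal W$, we again work in $L^2$. There $\mathcal W$ is generated by the symmetric operators $M_j,P_j,\kappa_j^{\pm1}$. So it is a ∗-algebra, with involution $A^\dagger=A^*|_{\mathcal S}$.

Let $\mathcal D=\bigcap_A\operatorname{Dom}(A^*)\supset\mathcal S$. The algebra $\mathcal W$ acts on $\mathcal D$ by $A\mapsto(A^\dagger)^*|_{\mathcal D}$. The $\Phi_j$ normalize $\mathcal W$, so they preserve $\mathcal D$ and satisfy the relations of (c) there. By Lemma 5, $M_j$ acts on $\mathcal D$ by multiplication by $x_j$, and $\kappa_j^{\pm1}$ acts by its Plancherel multiplier.

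*Step 1: $\mathcal D\subset\mathcal R((\frac12,\infty)^n)$.* Let $g\in\mathcal D$. Invariance under the $\kappa_j^{\pm1}$ gives $e^{r|t|}\tilde g_\sigma(\frac12\mathbf 1+it)\in L^2$ for every $r$. By Mellin inversion, each $g_\epsilon$ is entire and $p_{\mathbf 1/2,r}(g)<\infty$. Apply this to $x^ag$ for all $a\in\mathbb N^n$, and use convexity in $c$.

*Step 2: $\mathcal D\subset\mathcal R$.* Write $f\in\mathcal D$ as $\Phi_1\cdots\Phi_ng$ with $g\in\mathcal D$. By Step 1,
$$B_\sigma(s)=\tilde g_\sigma(\mathbf 1-s)\prod_jw_{\sigma_j}(s_j)$$
is rapid on $(0,\frac12)^n$. So it is the transform of some $f_1\in\mathcal R((0,\frac12)^n)$.

Let $\rho=|x_1\cdots x_n|$. As $\eta\downarrow0$, we have $\rho^\eta g\to g$ in $L^2$, since $\rho^\eta\le1+\rho$. The same holds after applying any monomial in the $\kappa_j^{\pm1}$, because such a monomial commutes with $\rho^\eta$ up to a phase tending to $1$. Hence
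$$\tilde g_\sigma((\tfrac12+\eta)\mathbf 1-it)\to\tilde g_\sigma(\tfrac12\mathbf 1-it)\quad\text{in }L^2(e^{r|t|}dt)\text{ for every }r.$$
The growth bound on $w_\sigma$ now gives $B_\sigma((\frac12-\eta)\mathbf 1+it)\to\tilde f_\sigma(\frac12\mathbf 1+it)$ in $L^2$. This means that $\rho^{-\eta}f_1\to f$ in $L^2$, so $f=f_1$. The convex hull of $(0,\frac12)^n\cup(\frac12,\infty)^n$ is $(0,\infty)^n$. Therefore $f\in\mathcal R$.

*Step 3: gluing.* The relation $\lambda M_j\partial_j=K_j^{-2}-K_j^2$ in $\mathcal W$ shows that $\partial_j$ acts on $\mathcal D$ by its defining difference formula. So $\mathcal D$ is a subspace of $\mathcal R$ invariant under these difference operators.

For $f\in\mathcal D$, the relation $\Phi_jP_jf=M_j\Phi_jf$ gives, in the notation of §6,
$$w_0(s)\,\widetilde{(Pf)}_0(1-s)=\widetilde{(\Phi f)}_1(s+1)\qquad(0<\operatorname{Re}s<1).$$
The right side is holomorphic at $s=0$, whereas $w_0$ has a pole there. Hence $\widetilde{(Pf)}_0(1)=0$, which is (9). Every element of $\mathcal D$ is therefore glued, and $\mathcal D\subset\mathcal S$. ∎

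## 8. Proof of Theorem 2

By Cauchy's estimates and Taylor's formula, $\mathfrak A$ and $\mathfrak A(\mathbb R)$ are the Gelfand–Shilov spaces $\Sigma_1(\mathbb R^2)$ and $\Sigma_1(\mathbb R)$ of Beurling type. We use the known theorem that Hermite expansion identifies $\Sigma_1(\mathbb R^m)$ topologically with the sequences that are $O(e^{-r\sqrt{|k|}})$ for every $r$ [L].

The Weyl operator with symbol $a$ has an integral kernel $N_a$ given by
$$N_a(\xi+v/2,\xi-v/2)=\int a(\xi,t)e^{2\pi ivt}\,dt\tag{13}$$
(see [S, §1.3]). Partial Fourier transforms and linear changes of variables are automorphisms of $\Sigma_1(\mathbb R^2)$. Hence $\mathfrak A$ is isomorphic, as a Fréchet ∗-algebra, to the matrix algebra
$$\mathcal M=\Big\{(a_{jk})_{j,k\in\mathbb N}:\ \sup_{j,k}|a_{jk}|e^{r(\sqrt j+\sqrt k)}<\infty\text{ for all }r\Big\}.$$

**(a)** The analogous result for the noncommutative Schwartz space is due to Piszczek [P]. We use a diagonal factorization; compare [TKNN].

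Let $\ell$ be positive. As $\mathcal M$ is Fréchet, it suffices to bound $\ell$ on each bounded set $B$ of hermitian matrices. The sequence
$$\rho_m=e^{-m}+\sup\{|a_{jk}|:a\in B,\ \max(j,k)\ge m\}$$
is positive, decreasing, and $O(e^{-r\sqrt m})$ for all $r$. So $D=\operatorname{diag}(C\rho_m^{1/4})$ belongs to $\mathcal M$, for any $C>0$.

For $a\in B$, the matrix $b=D^{-1}aD^{-1}$ satisfies $|b_{jk}|\le C^{-2}\rho_{\max(j,k)}^{1/2}$. Thus $b\in\mathcal M$, and we can choose $C$ so that $\|b\|\le\frac12$ for all $a\in B$.

By functional calculus, $(1\pm b)^{1/2}=1\pm b/2+bY_\pm b$ with $Y_\pm$ bounded. Since $|(bY_\pm b)_{jk}|\le\|Y_\pm\|\,\|be_j\|\,\|be_k\|$, we have $bY_\pm b\in\mathcal M$. So $c_\pm=(1\pm b)^{1/2}D$ belongs to $\mathcal M$, and $c_\pm^*c_\pm=D^2\pm a$. Positivity gives $|\ell(a)|\le\ell(D^2)$ for all $a\in B$.

**(b)** We work on the positive quadrant. By continuity, $|\ell|\le Cp$, where $p=\max_{c\in\{\pm N\}^2}p_{c,N}$ for some $N\ge1$. Fix $L>N$ and put $\Omega=(-L,L)^2$.

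For $f\in\mathcal R(\Omega)$, the functions $f_\eta=e^{-\eta u\cdot u}f$ lie in $\mathfrak A$. They satisfy $p(T_z(f_\eta-f))\to0$ as $\eta\downarrow0$, for every $z$. So $\ell$ extends to $\mathcal R(\Omega)$, and the extension still satisfies $\ell\circ K_j=q^{1/2}\ell$.

View $\ell$ as a functional on rapid functions. It annihilates $m(s_j)F$ for every $F$ rapid on $\Omega$, where $m(s)=q^{s/2}-q^{1/2}$. The zeros of $m$ are simple and form the set $1+(2/\gamma)\mathbb Z$. Let $Z$ be the finite set of zeros in $(-L,L)$.

For $z\in Z$, choose $l_z(s)$, a polynomial times $e^{s^2}$, with $l_z(z')=\delta_{zz'}$ on $Z$. Applying the division principle first in $s_1$ and then in $s_2$, we can write each rapid $F$ as
$$F(s)=\sum_{z,z'\in Z}F(z,z')\,l_z(s_1)l_{z'}(s_2)+m(s_1)F_1(s)+m(s_2)F_2(s),$$
with $F_1,F_2$ rapid on $\Omega$. So $\ell$ is a finite combination of the evaluations $\hat f(z_k)=h_k(f)$.

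Conversely, each $h_k$ is continuous. It is covariant because $m$ and $[\,\cdot-1]$ vanish at both coordinates of $z_k$; see also [S, Proposition 22].

**(c)** For $\psi\in\mathfrak A(\mathbb R)$, let $a_\psi\in\mathfrak A$ have kernel $\psi(\xi)\overline{\psi(\xi')}$. It is a nonnegative multiple of a projection, hence a hermitian square. Conversely, for $b\in\mathcal M$ we have $bb^*=\sum_ma_{be_m}$, with convergence in $\mathcal M$. So a continuous functional is positive exactly when it is nonnegative on all $a_\psi$.

Continue (13) analytically to $v=-i\beta_k$ and integrate against $e^{2\pi\alpha_k\xi}$. This gives
$$h_k(a_\psi)=4\pi^2|\gamma|\int e^{2\pi\alpha_k\xi}\,|\psi(\xi-i\beta_k/2)|^2\,d\xi,$$
and (c) follows.

**(d)** By (a), $\ell$ is continuous. So $z\mapsto\ell(T_zf)$ is entire, and the homogeneity relation extends to complex $t$. In particular $\ell\circ K_j=q^{1/2}\ell$. By (b), $\ell=\sum_lc_lh_l$ is a finite sum. The characters $t\mapsto e^{-z_l\cdot t}$ are linearly independent, so only the term $l=k$ survives. ∎
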